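\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\asym}{\operatorname{Asym}}

\title{\Large\bfseries A Short Proof of the Subset-of-Signals Rate\\ for Heteroskedastic Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How accurately can the common mean of $n$ independent Gaussians be estimated, if all we know is that some $m$ of them have variance at most $1$? Compton and Valiant showed that their balance-finding algorithm attains the optimal error up to logarithmic factors. We give a short, self-contained proof of this theorem, for the same algorithm and for all $m\ge C\log n$. The proof measures each interval by the square root of the number of samples it contains. On this scale one noise bound serves for every interval, one inequality gives the rates on both sides of the phase transition at $m=n^{1/4}$, and the multi-scale part of the analysis is a telescoping sum.
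\end{abstract}

\section{Introduction}

Measurements of a single quantity often come from sources of very different quality, with no record of which sources are reliable. The most basic model of this situation is heteroskedastic mean estimation. We observe independent samples $X_i\sim N(\mu,\sigma_i^2)$ for $i=1,\dots,n$, and must estimate $\mu$ without knowing the $\sigma_i$.

The Subset-of-Signals model of Liang and Yuan \cite{LY20} describes an instance by one number: at least $m$ samples, the \emph{signals}, have $\sigma_i\le1$, and the others are unrestricted. Compton and Valiant \cite{CV24} determined the optimal error in this model up to logarithmic factors. It is $(n/m^4)^{1/2}$ below $m=n^{1/4}$, and $(n/m^4)^{1/6}$ above. Their algorithm only counts samples in intervals, but its analysis is long. Here we replace that analysis with an elementary one of about two pages.

\subsection{Related Work}

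The problem was studied by Chierichetti, Dasgupta, Kumar, and Lattanzi \cite{CDKL14}. Estimators that combine the median with a search for a dense cluster were analyzed by Pensia, Jog, and Loh \cite{PJL22} and by Devroye, Lattanzi, Lugosi, and Zhivotovskiy \cite{DLLZ23}. The latter also intersect confidence intervals in order to adapt to the unknown scale. The lower bounds for the two regimes are in \cite{LY20}.

The work of Compton and Valiant \cite{CV24} is the source of both the theorem and the algorithm. Their proof bounds false positives and false negatives separately, makes these bounds uniform through a combinatorial labeling condition, and shows that tests tolerate rounding of their parameters. It then finds a successful test by a different argument in each regime. For small $m$, this involves grouping the samples by variance, three cases, and a backward induction over the groups. We keep their guiding idea, that samples which hide the signals must make the median accurate. Our Lemma~\ref{lem:grid}, on the scales that get tested, also follows their argument.

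A later work of Compton and Valiant \cite{CV25} tests a candidate mean by comparing mirror-image intervals, and our use of square roots of interval masses comes from there. Their guarantee is for i.i.d.\ samples from a mixture of symmetric log-concave densities, and it weakens as the number of components grows. It is proved through a reverse data processing inequality and piecewise approximation of likelihood ratios. Compton and Schramm \cite{CS26} extend balance-finding to linear regression, in the regime of large $m$.

The work of Han, Shetty, and Shkrob \cite{HSS26} gives a second proof of the Subset-of-Signals rates, for a profile maximum likelihood estimator. It combines a metric entropy bound for normal scale mixtures, obtained by Chebyshev approximation, with a symmetrization inequality and a bound on the Hellinger modulus of continuity. Their theorem needs known bounds $\sigma_{\min}\le\sigma_i\le\sigma_{\max}$, and loses factors polylogarithmic in $\sigma_{\max}/\sigma_{\min}$. Our Lemma~\ref{lem:two} is a counterpart of their modulus bound that refers to just two pairs of intervals. This is what lets us do without density estimation.

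\subsection{Our Contributions}

We prove the main theorem of \cite{CV24} (Theorem 1.1 there) for their own algorithm, which we restate as Algorithm~\ref{alg}. The algorithm is given neither $m$ nor any information about the variances.

\begin{theorem}[Subset-of-Signals \cite{CV24}]\label{thm:main}
Fix $\delta>0$ and constants $C_1\ge64(\delta+4)$ and $C_2\ge\delta+5$. There is a constant $C$, depending only on $C_1$, for which the following holds. Let $X_i\sim N(\mu,\sigma_i^2)$ be $n\ge2$ independent samples, presented in any order, where $0<\sigma_1\le\dots\le\sigma_n$. Let $C\log n\le m\le n$. With probability at least $1-n^{-\delta}$, the interval returned by Algorithm~\ref{alg} contains $\mu$, and each of its points $\muh$ satisfies
\begin{equation}\label{eq:main}
|\muh-\mu|\le C\sigma_m\max\{\xi,\xi^{1/3}\},\qquad\text{where }\ \xi=\frac{\sqrt{n\log^3 n}}{m^2}.
\end{equation}
\end{theorem}

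Since $\sqrt n/m^2$ crosses $1$ at $m=n^{1/4}$, and $n^{1/4}\ge C\log n$ for large $n$, this gives the theorem in its original form.

\begin{corollary}
If $\sigma_m\le1$, then with probability at least $1-n^{-\delta}$ the error is
\begin{itemize}
\item $\tilde O\big((n/m^4)^{1/2}\big)$ when $C\log n\le m\le n^{1/4}$;
\item $\tilde O\big((n/m^4)^{1/6}\big)$ when $n^{1/4}\le m\le n$.
\end{itemize}
\end{corollary}

Choosing the best $m$ in \eqref{eq:main} gives Corollary 1.2 of \cite{CV24} as well. We do not revisit the separate two-dimensional result of that paper.

Our contribution is the proof, and chiefly the reduction of the existence of a successful test to two short deterministic inequalities (Lemmas~\ref{lem:two} and~\ref{lem:chain}). It quotes no outside results, and never groups the samples by variance. If one only wants \emph{some} estimator with error \eqref{eq:main}, then Lemmas~\ref{lem:count} and~\ref{lem:two} are already enough (Proposition~\ref{prop:free}).

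\subsection{Preliminaries}

Logarithms are base $2$ unless written $\ln$. In the analysis we measure positions from the true mean, so that $\mu=0$. For an interval $I$, let $\rho(I)$ be the number of samples in $I$, and let $\lambda(I)=\Ex[\rho(I)]$ be its \emph{mass}. The measure $\lambda$ has total mass $n$. Its density $f$ is the sum of the $n$ Gaussian densities, so $f$ is even and is decreasing on $[0,\infty)$.

For a width $w\in(0,\infty]$ and a shift $s\in(0,\infty)$, define the \emph{drop}
\[
D_w(s)=\sqrt{\lambda[0,w]}-\sqrt{\lambda[s,s+w]}.
\]
When $w=\infty$, these intervals are half-lines. Drops are deterministic and nonnegative.

\section{Overview of Our Techniques}

\subsection{The Balance-Finding Algorithm}

Put $\tau=\sqrt{C_1\log n}$. Given a point $c$ and a width $w\in(0,\infty]$, let
\[
L=\rho[c-w,c],\qquad R=\rho[c,c+w],\qquad T=\rho[c-w,c+w].
\]
We say that $(c,w)$ \emph{leans left} if $L-R>\tau\sqrt T$, and \emph{leans right} if $R-L>\tau\sqrt T$. The test $(w,\Delta,\theta)$ \emph{passes} if $(\theta+\Delta,w)$ leans left and $(\theta-\Delta,w)$ leans right. A passing test is evidence that $|\theta-\mu|\le\Delta$.

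\begin{algorithm}[h]
\caption{Balance-finding (Algorithms 1 and 2 of \cite{CV24})}\label{alg}
\begin{algorithmic}[1]
\State For each power of two $k$ with $2\le k<n$, let $r_k$ be the length of the shortest interval containing $k+1$ samples.
\State Let $S$ consist of $\infty$ and all the numbers $2^jr_k$, for integers $j$ with $|j|\le\lceil C_2\log n\rceil$.
\State Return the intersection of $[\theta-\Delta,\theta+\Delta]$ over all passing tests $(w,\Delta,\theta)$ with $w,\Delta\in S$, $\Delta<\infty$, and $\theta\in\mathbb R$.
\end{algorithmic}
\end{algorithm}

The pseudocode in \cite{CV24} also asks that $T\ge\tau^2$, which is automatic because $|L-R|\le T$. It intersects only the leftmost and rightmost intervals for each pair $(w,\Delta)$, which gives the same set. The running time is $\tilde O(n)$: there are $O(\log^4n)$ pairs, and for each pair the counts change at $O(n)$ values of $\theta$.

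\subsection{Analyzing Estimation Error}

We first describe the proof informally, ignoring constants and logarithms.

\textbf{Square roots equalize the noise.} A count with mean $\lambda$ fluctuates by about $\sqrt\lambda$, so its square root fluctuates by about $1$, whatever the interval. Thus no misleading test passes, and any large drop $D_w(s)$ with $s\le w$ makes a test with shift $s$ pass.

\textbf{Two comparisons give both rates.} Shifting $[0,1]$ by $s$ loses at least $m\varepsilon$ mass, where $\varepsilon=\min\{s,1\}$. If the drop $D_1(s)$ is nevertheless small, then the density must be at least $m^2\varepsilon^2$ throughout $[0,s]$. If $D_\infty(s)$ is also small, then $[0,s]$ has mass at most $\sqrt n$. Hence
\[
s\cdot\min\{s,1\}^2\lesssim\sqrt n/m^2 .
\]
The phase transition is the point where the left side changes from $s^3$ to $s$.

\textbf{Distant comparisons telescope.} The algorithm only compares adjacent intervals, so it does not see $D_1(s)$ directly when $s>1$. But $D_t(t)/\sqrt t$ measures how far the square root of the density falls at scale $t$. Adding these falls over $t=1,2,4,\dots,s$ bounds $D_1(s)$. The weights $1/\sqrt t$ have a bounded sum, so only a constant factor is lost.

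\section{Estimation Error Guarantees}

Section~\ref{sec:tests} relates tests to drops. Section~\ref{sec:exist} shows that a large drop exists, and Section~\ref{sec:grid} shows that the algorithm tries the right scales. Section~\ref{sec:combine} completes the proof. Throughout, $\gamma=\tau/4$, so that $\gamma\ge2\sqrt{(\delta+4)\log n}\ge4$.

\subsection{Well-Behaved Counts and Tests}\label{sec:tests}

The first lemma is standard. It combines a square-root tail bound, which goes back to Okamoto \cite{Oka59} for binomials, with the usual bracketing by quantiles.

\begin{lemma}\label{lem:count}
With probability at least $1-\frac12n^{-\delta}$,
\begin{equation}\label{eq:event}
\big|\sqrt{\rho(I)}-\sqrt{\lambda(I)}\big|\le\gamma\qquad\text{for every interval }I.
\end{equation}
\end{lemma}

\begin{proof}
Fix $I$ with $b=\sqrt{\lambda(I)}>0$. Let $a>0$ and $z=a/b$. By independence, $\Ex[z^{\rho(I)}]\le e^{(z-1)b^2}$. Using $\ln z\ge1-1/z$, we get
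\[
\Ex\big[z^{\rho(I)-a^2}\big]\le e^{(z-1)b^2-a^2(1-1/z)}=e^{-(a-b)^2}.
\]
By Markov's inequality, this bounds $\Pr[\rho(I)\ge a^2]$ if $a>b$, and $\Pr[\rho(I)\le a^2]$ if $a<b$. So $|\sqrt{\rho(I)}-b|\le\gamma/2$, except with probability $2e^{-\gamma^2/4}\le2n^{-\delta-4}$.

Now cut the line into $n$ consecutive cells of mass $1$. At most $n^2$ intervals are nonempty unions of cells. The bound above holds for all of them, except with probability $2n^{-\delta-2}\le\frac12n^{-\delta}$. Any interval $I$ satisfies $I^-\subseteq I\subseteq I^+$, where $I^-$ and $I^+$ are such intervals or empty, and differ by at most two cells. Hence \eqref{eq:event} holds with error $\gamma/2+\sqrt2\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose that \eqref{eq:event} holds.
\begin{enumerate}
\item[(a)] If a test $(w,\Delta,\theta)$ passes, then $\mu\in[\theta-\Delta,\theta+\Delta]$.
\item[(b)] If $s\le w$ and $D_w(s)>6\gamma$, then the test $(w,s,\mu)$ passes.
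\end{enumerate}
\end{lemma}

\begin{proof}
We have $L-R=(\sqrt L-\sqrt R)(\sqrt L+\sqrt R)$ and $\sqrt T\le\sqrt L+\sqrt R\le2\sqrt T$. Since $\tau=4\gamma$, it follows that
\[
\sqrt L-\sqrt R>4\gamma\quad\Longrightarrow\quad(c,w)\text{ leans left}\quad\Longrightarrow\quad\sqrt L-\sqrt R>2\gamma.
\]

(a) If $(c,w)$ leans left, then \eqref{eq:event} gives $\lambda[c-w,c]>\lambda[c,c+w]$. This forces $c>0$, since otherwise $f(c-x)\le f(c+x)$ for all $x\ge0$. Likewise, leaning right forces $c<0$. So $\theta-\Delta<0<\theta+\Delta$.

(b) The interval $[s-w,s]$ consists of $[0,s]$ and the mirror image of $[0,w-s]$. Since $\lambda[0,w-s]\ge\lambda[s,w]$, we have $\lambda[s-w,s]\ge\lambda[0,w]$. At $c=s$, \eqref{eq:event} therefore gives $\sqrt L-\sqrt R\ge D_w(s)-2\gamma>4\gamma$, so $(s,w)$ leans left. By the mirror-image argument, $(-s,w)$ leans right.
\end{proof}

\subsection{Existence of Balance}\label{sec:exist}

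The next two lemmas involve no randomness. In both proofs we rescale the line so that $u=1$.

\begin{lemma}[Two comparisons]\label{lem:two}
Let $u,g>0$, and suppose that $k\ge32g^2$ of the $\sigma_i$ are at most $u$. If $D_u(s)\le g$ and $D_\infty(s)\le g$, then
\[
s\le u\cdot\max\{\eta,\eta^{1/3}\},\qquad\text{where }\ \eta=2^{11}g^3\sqrt n/k^2.
\]
\end{lemma}

\begin{proof}
Let $A=\lambda[0,1]$, $B=\lambda[s,s+1]$, and $\varepsilon=\min\{s,1\}$.

\emph{The mass $A$ is large.} Since $f$ is decreasing,
\[
A-B\ge\lambda[0,1]-\lambda[\varepsilon,1+\varepsilon]=\int_0^\varepsilon\big(f(x)-f(x+1)\big)\,dx\ge\frac{k\varepsilon}{8}.
\]
For the last step, note that every sample contributes a nonnegative amount to the integral. When $\sigma_i\le1$, the density of $X_i$ shrinks by a factor of at most $e^{-1/2}\le\frac58$ from $x\ge0$ to $x+1$. Such a sample therefore contributes at least $\frac38\Pr[0\le X_i\le\varepsilon]\ge\frac38\cdot\frac\varepsilon3$. On the other hand, $A-B\le2\sqrt A\cdot D_1(s)\le2g\sqrt A$. So
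\begin{equation}\label{eq:A}
\sqrt A\ge\frac{k\varepsilon}{16g}.
\end{equation}

\emph{The density stays large up to $s$.} We claim that $\lambda[0,s]\ge sA/4$. If $s\le1$, then $\lambda[0,s]\ge sA$ because $f$ is decreasing. If $s>1$, then \eqref{eq:A} gives $\sqrt A\ge2g$. Thus $\sqrt B\ge\sqrt A-g\ge\sqrt A/2$, and $\lambda[0,s]\ge sf(s)\ge sB\ge sA/4$.

\emph{The mass up to $s$ is small.} Since $\lambda[0,\infty)=n/2$,
\[
\lambda[0,s]=\lambda[0,\infty)-\lambda[s,\infty)\le2\sqrt{n/2}\cdot D_\infty(s)\le2g\sqrt n.
\]

Together these give $sk^2\varepsilon^2/(2^{10}g^2)\le2g\sqrt n$, that is, $s\varepsilon^2\le\eta$. Finally, $s\varepsilon^2$ is either $s$ or $s^3$.
\end{proof}

\begin{lemma}[Telescoping]\label{lem:chain}
For every $u>0$ and every integer $J\ge0$,
\[
D_u(2^Ju)\le\sum_{j=0}^J2^{-j/2}\,D_{2^ju}(2^ju).
\]
\end{lemma}

\begin{proof}
Let $a_j^2$ and $b_j^2$ be the averages of $f$ over $[0,2^j]$ and $[2^j,2^{j+1}]$, with $a_j,b_j\ge0$. The $j$-th term of the sum equals $a_j-b_j$. Since $f$ is decreasing, $b_j\le a_{j+1}$, so the sum is at least $a_0-b_J$. Now $a_0^2=\lambda[0,1]$, and $b_J^2\le\lambda[2^J,2^J+1]$, again because $f$ is decreasing. Hence $a_0-b_J\ge D_1(2^J)$.
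\end{proof}

\subsection{Testing the Right Scales}\label{sec:grid}

\begin{lemma}\label{lem:grid}
Fix a power of two $k$ with $2\le k<n$. With probability at least $1-\frac12n^{-\delta}$, there is a $u\in[\sigma_{k+1},2\sigma_{k+1})$ such that $2^ju\in S$ for every integer $j$ with $|j|\le\log n$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{k+1}$ and $p=n^{-\delta-3}$. Any $k+1$ samples include one with standard deviation at least $\sigma$. So if $r_k<p\sigma$, then $|X_i-X_j|<p\sigma$ for some $i<j$ with $\sigma_j\ge\sigma$. Each of these at most $n^2/2$ events has probability at most $p$, because the density of $X_i-X_j$ is at most $1/(2\sigma)$. Also, $r_k\le\sum_{i\le k+1}|X_i|$, which has mean at most $n\sigma$. So $r_k>\sigma/p$ has probability at most $np$.

Thus $p\le r_k/\sigma\le1/p$, except with probability $(n^2/2+n)p\le\frac12n^{-\delta}$. In that case, choose the integer $\ell$ with $u=2^\ell r_k\in[\sigma,2\sigma)$. Then $|\ell|\le(\delta+4)\log n$, so $|\ell+j|\le C_2\log n$ whenever $|j|\le\log n$.
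\end{proof}

\subsection{Combining Ingredients: The Error Bound}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=21\gamma$, and take $C$ large enough that $m\ge C\log n$ implies $m\ge64g^2$. Let $k$ be the power of two with $m/2\le k<m$, so that $k\ge32g^2$. With probability at least $1-n^{-\delta}$, both \eqref{eq:event} and the conclusion of Lemma~\ref{lem:grid} hold. Assume that they do, and take $u$ from that lemma. At least $k$ of the $\sigma_i$ are at most $u$, and $u<2\sigma_m$.

Let $\eta=2^{11}g^3\sqrt n/k^2$. Let $J$ be the least integer, possibly negative, with $2^J>\max\{\eta,\eta^{1/3}\}$, and put $s=2^Ju$. From $32g^2\le k\le n$ we get $n^{-2}\le\eta\le\sqrt n$. Hence $1/n\le2^J\le2\sqrt n\le n$, and $S$ contains $u$, $s$, and every $2^ju$ between them.

By Lemma~\ref{lem:two}, either $D_\infty(s)>21\gamma$ or $D_u(s)>21\gamma$. If the latter holds and $s>u$, then Lemma~\ref{lem:chain} and $\sum_{j\ge0}2^{-j/2}<21/6$ show that $D_t(t)>6\gamma$ for some $t\in\{u,2u,\dots,s\}$. In every case, then, there are $w,\Delta\in S$ with
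\[
\Delta\le\min\{w,s\}\qquad\text{and}\qquad D_w(\Delta)>6\gamma.
\]
By Lemma~\ref{lem:test}(b), the test $(w,\Delta,\mu)$ passes, so the returned interval lies within $[\mu-s,\mu+s]$. By Lemma~\ref{lem:test}(a), it contains $\mu$. Finally, $s\le4\sigma_m\max\{\eta,\eta^{1/3}\}$, and $\eta\le2^{13}g^3\sqrt n/m^2=O(\xi)$ with a constant depending only on $C_1$. This proves \eqref{eq:main}.
\end{proof}

\textbf{Removing parameters.} The proof of Theorem~\ref{thm:main} is now complete. As an aside, Lemmas~\ref{lem:test}, \ref{lem:chain}, and~\ref{lem:grid} are needed only because of the particular tests in Algorithm~\ref{alg}. They can be skipped for an estimator built on the mirror-image comparisons of \cite{CV25}. Define
\[
\asym(\theta)=\max_{I}\big|\sqrt{\rho(\theta-I)}-\sqrt{\rho(\theta+I)}\big|,
\]
where $I$ ranges over all intervals in $[0,\infty)$. This function has no tuning parameters. It is constant between consecutive midpoints $(X_i+X_j)/2$, including those with $i=j$, so a minimizer can be found in polynomial time.

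\begin{proposition}\label{prop:free}
For every $\delta>0$ there is a constant $C$ such that, if $n\ge2$ and $C\log n\le m\le n$, then with probability at least $1-n^{-\delta}$ every minimizer $\muh$ of $\asym$ satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
Take $\gamma=2\sqrt{(\delta+4)\log n}$ and assume \eqref{eq:event}. Since $\lambda$ is symmetric, $\asym(\muh)\le\asym(0)\le2\gamma$. Without loss of generality $\muh=s/2>0$. For $I=[s/2,s/2+w]$, the two intervals compared at $\muh$ are $[-w,0]$ and $[s,s+w]$. So \eqref{eq:event} gives $D_w(s)\le4\gamma$ for every $w\in(0,\infty]$. Now apply Lemma~\ref{lem:two} with $u=\sigma_m$, $k=m$, and $g=4\gamma$.
\end{proof}

\end{document}
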